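\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\p{\partial}
\def\F{{\rm F}}
\def\ret{{\rm ret}}
\def\adv{{\rm adv}}
\def\WF{{\rm WF}}
\def\fh{\mathfrak{h}}
\def\cP{\mathcal{P}}
\def\tP{\widetilde{\mathcal{P}}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\def\Trr{\Tr_{\rm ren}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[The Feynman determinant]{The Feynman determinant and the Schwinger-DeWitt formula on globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Klein-Gordon operators on an arbitrary globally hyperbolic spacetime, under compactly supported perturbations of any size of the metric, the gauge field and the potential. We construct a generally covariant determinant of these operators with Feynman boundary conditions. We also construct unitary scattering operators which are generally covariant and satisfy Bogoliubov's causality relation exactly. We prove the Schwinger-DeWitt formula, which states that the vacuum amplitude is the inverse square root of the determinant.
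\end{abstract}
\maketitle

\section{Introduction}
On Minkowski spacetime, the Feynman inverse of the Klein-Gordon operator $P$ is the Fourier multiplier $(P-\i0)^{-1}$. On a curved spacetime, the wavefront condition of Duistermaat and H\"ormander \cite{DH} fixes it only up to a smooth kernel, and boundary conditions at infinite times are needed to select an exact inverse $G_\F$. G\'erard and Wrochna \cite{GW1,GW2} proved that on asymptotically Minkowski spacetimes the massive operator is invertible with such conditions. Related results can be found in \cite{Va,Ta,DS,MV}, and \cite{DG} gives a survey.

One of the main uses of an exact Feynman inverse in physics is the formula of Schwinger \cite{Sch} and DeWitt \cite{DeW},
\begin{equation}\label{e.SD}
\langle{\rm out}|{\rm in}\rangle=(\Det P)^{-\frac12},\qquad \delta\log\Det P=\Tr(\delta P\,G_\F).
\end{equation}
It defines the one-loop effective action, whose imaginary part measures particle creation and whose real part describes vacuum polarization. In Riemannian signature the determinant is that of Ray and Singer. A general Lorentzian metric has no Wick rotation, and both sides of \eqref{e.SD} need a definition. The trace diverges, and after renormalization it must still be an exact variation and be invariant under diffeomorphisms. The left hand side involves the phase of the scattering operator, which the classical dynamics does not determine.

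Let us recall what is known. Wald \cite{Wa} and Dimock \cite{Di} constructed the scattering operator for localized perturbations of the Minkowski metric, up to a phase. For external potentials on flat space the phase was studied in \cite{SW,Mi,De}. Hollands and Wald \cite{HW} proved, in dimension greater than two, that renormalization can be made compatible with variations of the metric. This treats the problem in formal power series; see also \cite{Za,SZ}. Buchholz and Fredenhagen \cite{BF} showed on Minkowski space that phases satisfying the causality relation exist for perturbations of the metric. Their argument is cohomological, and to our knowledge gives neither general covariance nor a formula for the phase. Dang and Wrochna \cite{DW} constructed local zeta densities for Lorentzian wave operators. We know of no earlier non-perturbative proof of \eqref{e.SD} for perturbations of the metric.

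In this paper we prove \eqref{e.SD} for compactly supported perturbations of any globally hyperbolic spacetime, in any dimension, with no smallness, stationarity or mass assumption. We add a circle to spacetime and split points \emph{only along that circle}. Translation along the circle commutes with all operators of the problem. The regularized trace is therefore cyclic and covariant, and no anomaly can appear. This regularization is related to that of Pauli and Villars and to Fulling's cylinder kernel \cite{Fu}. The idea of fixing the phase by parallel transport comes from \cite{SW,Mi}.

\subsection{Klein-Gordon operators}
\subsubsection{External fields}
Let $M$ be a connected manifold of dimension $n\geq2$ and $E\to M$ a real vector bundle with a Euclidean fiber metric. An \emph{external field} is a triple $p=(g,\nabla,V)$, where $g$ is a time-oriented globally hyperbolic metric, $\nabla$ an orthogonal connection and $V$ a symmetric endomorphism of $E$. It defines
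\[
P=-g^{ab}\nabla_a\nabla_b+V.
\]
Rank one gives the neutral scalar field, and rank two the charged field in an electromagnetic potential.

We fix a background $p_0$ and a Cauchy temporal function $t_0$ for $g_0$. Kernels, transposes and the bilinear pairing $\langle\cdot,\cdot\rangle$ refer to $d{\rm vol}_{g_0}$. We set
\[
L_p=\frac{d{\rm vol}_g}{d{\rm vol}_{g_0}}P,\qquad W_p=L_p-L_0,
\]
so that $L_p^T=L_p$. We write $G_{\ret/\adv}$ for the retarded/advanced inverses of $L_p$, and $G=G_\ret-G_\adv$.

Let $\cP$ be the set of external fields equal to $p_0$, time orientation included, outside a compact set. A \emph{smooth family} $p(\sigma)$ is parametrized by a cube, is smooth in $(\sigma,x)$, and equals $p_0$ outside a fixed compact set $K$. \emph{Early} and \emph{late times} mean $t_0<\min_Kt_0$ and $t_0>\max_Kt_0$. We denote by $\tP$ the set of homotopy classes of smooth paths in $\cP$ starting at $p_0$.

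The fields for which $t_0$ is still temporal form a contractible subset of $\cP$, as one sees by interpolating lapse, shift and spatial metric. On this subset, functions on $\tP$ are simply functions of $p$.

\subsubsection{Hadamard fields and Feynman inverses}
Let $\cN^\pm$ be the set of non-zero null covectors which are positive/negative on future timelike vectors, and $\cN=\cN^+\cup\cN^-$. A \emph{Hadamard field} for $p$ is a distributional section $\Phi$ of $E$, with values in a complex Hilbert space $\fh$, such that
\[
L_p\Phi=0,\qquad\WF(\Phi)\subset\cN^+,\qquad w-\overline w=-\i G,
\]
where $w(x,x')=(\Phi(x)|\Phi(x'))$. The kernels $w$ obtained in this way are the two-point functions of quasi-free Hadamard states \cite{SVW}. They always exist \cite{FS}, and any two differ by a smooth kernel. We call $\Phi$ \emph{pure} if the vectors $\Phi f$, for real test sections $f$, are dense in $\fh$.

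A \emph{Feynman inverse} of $L_p$ is a two-sided inverse of the form
\begin{equation}\label{e.F}
G_\F=G_\adv+\i w+r,\qquad r\in C^\infty(M\times M).
\end{equation}
By \cite{DH,IS} this is equivalent to the Feynman wavefront condition. We follow the sign convention of physics, which differs from that of \cite{GW2} by complex conjugation.

\subsubsection{The renormalized trace}
Let $\hat M=M\times S^1$, where $S^1=\mathbb R/\mathbb Z$, with the metric $g+dy^2$. We define $\hat L_p$ from $\hat P=P-\p_y^2$ as above, and denote by $T_y$ the translations of $S^1$. The \emph{zero mode} of an operator commuting with all $T_y$ is its restriction to sections independent of $y$. A \emph{lift} of $w$ is a translation invariant Hadamard two-point function $\hat w$ on $\hat M$ with zero mode $w$.

If a kernel is smooth near the diagonal, $\Tr$ denotes the integral of its fiber trace over the diagonal. For $y\neq0$ the points $z$ and $T_yz$ are spacelike separated. So for a compactly supported variation $\delta p$ we can set
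\begin{equation}\label{e.ren}
\Trr(\delta L\,w)={\rm f.p.}\int_{\epsilon<|y|\leq\frac12}\Tr(\delta\hat L\,\hat w\,T_y)\,dy,
\end{equation}
where ${\rm f.p.}$ is the constant term of the expansion as $\epsilon\to0$. For $G_\F$ as in \eqref{e.F} we set
\begin{equation}\label{e.renF}
\Trr(\delta L\,G_\F)=\i\Trr(\delta L\,w)+\Tr(\delta L\,r).
\end{equation}
This is \eqref{e.ren} with $\hat w$ replaced by $\hat G_\adv+\i\hat w+r$, because $\hat G_\adv$ vanishes at spacelike separation.

Prop.~\ref{p.ren} shows that \eqref{e.ren} is well defined, local and conserved, and has the usual dependence on the state. It thus defines a renormalized stress tensor and current in the state $w$. The length of the circle is the renormalization scale.

\subsection{The determinant and the scattering operator}
By an \emph{isotopy} we mean a smooth family of isometric bundle automorphisms of $E$ which starts at the identity and equals the identity outside a compact set. Isotopies include diffeomorphisms and gauge transformations, and act on $\tP$.

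\begin{theorem}\label{thm1}
To each Feynman inverse $G_0$ of $L_0$ is associated a function $\Det:\tP\to\mathbb C$, of class $C^1$ along smooth families, with $\Det(p_0)=1$ and the following properties.
\begin{enumerate}
\item $\Det(p)\neq0$ if and only if $1+G_0W_p$ is invertible on $C^\infty(M;E\otimes\mathbb C)$. In this case $G_p=(1+G_0W_p)^{-1}G_0$ is a Feynman inverse of $L_p$, and
\[
d\log\Det=\Trr(dL\,G_p).
\]
\item $\Det$ is invariant under isotopies.
\end{enumerate}
\end{theorem}

The equation $(1+G_0W_p)v=G_0f$ says that $L_pv=f$ with the boundary conditions defining $G_0$. For example, if $p_0$ is asymptotically Minkowski and $G_0$ is the inverse of \cite{GW2}, then $\Det$ is the determinant of the boundary value problem studied there.

Now let $\Phi_0$ be a pure Hadamard field for $p_0$. On the Fock space over $\fh$, with vacuum $\Omega$, we set $\phi(h)=a^*(h)+a(h)$. The solution of $L_p\Phi_p=0$ equal to $\Phi_0$ at early times is
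\[
\Phi_p=(1-G_{\ret,p}W_p)\Phi_0.
\]
We denote its two-point function by $w_p$. The quantum field in the external field $p$ is $\phi_p(f)=\phi(\Phi_pf)$, for real $f$.

\begin{theorem}\label{thm2}
There is a unique family of unitary operators $S(p)$, $p\in\tP$, with $S(p_0)=1$, such that:
\begin{enumerate}
\item $\phi_p(f)=S(p)^*\phi_0(f)S(p)$ for $f$ supported at late times;
\item along smooth families $S$ is strongly continuous, $S\Omega$ is $C^1$, and
\[
(S\Omega|d(S\Omega))=-\tfrac\i2\Trr(dL\,w_p).
\]
\end{enumerate}
It has the following further properties.
\begin{enumerate}\setcounter{enumi}{2}
\item {\rm(Covariance.)} $S$ is invariant under isotopies.
\item {\rm(Causality.)} Let $p(a,b)$, $a,b\in[0,1]$, be a smooth family in $\tP$, with $\p_ap$ and $\p_bp$ supported in compact sets $K_1$ and $K_2$. If $K_1\cap J^-(K_2)=\emptyset$ for the metric of $p(0,0)$, then
\[
S(1,1)=S(1,0)S(0,0)^{-1}S(0,1).
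\]
\item {\rm(Schwinger-DeWitt formula.)} For $G_0=G_{\adv,0}+\i w_0$, the determinant has no zeros, and with the continuous branch of the square root
\[
(\Omega|S(p)\Omega)=\Det(p)^{-\frac12}.
\]
Moreover $|\Det(p)|=\det(1+\beta^*\beta)^{\frac12}$, where $\beta$ is the antilinear part of the classical scattering map on $\fh$.
\end{enumerate}
\end{theorem}

By uniqueness, $S$ is also covariant under the symmetries of $(p_0,w_0)$. For the Minkowski vacuum it is Poincar\'e covariant. We do not treat perturbations with non-compact support, and we do not decide whether $S$ descends from $\tP$ to $\cP$.

\section{Proof of Thms.~\ref{thm1} and \ref{thm2}}
We first study the one-form $\theta=\frac12\Trr(dL\,w_p)$ and compute $d\theta$. We then show that $d\theta$ cancels the curvature of the line bundle spanned by the vectors $S\Omega$. This produces $S$, from which the determinant is obtained.

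Let $\cC$ be the set of pairs of null covectors on the same bicharacteristic. We will use that
\[
\WF'(G)\subset\cC,\qquad\WF'(G_{\ret/\adv})\subset{\rm diag}\cup\cC,
\]
see \cite{DH,IS}. Since $w$ and $\overline w$ have disjoint wavefront sets and differ by $-\i G$, we also have $\WF'(w)\subset\cC\cap(\cN^-\times\cN^-)$.

\subsection{Dependence on parameters}
Let $p(\sigma)$ be a smooth family, and let $\sigma$ vary in a small neighborhood of some $\sigma_*$. An inextendible causal curve of $g_\sigma$ eventually leaves $K$ in both directions. Hence the early and late level sets of $t_0$ are Cauchy surfaces for $g_\sigma$, and a Cauchy temporal function for $g_{\sigma_*}$ is also one for $g_\sigma$. By energy estimates, solutions of the Cauchy problem depend smoothly on $\sigma$. In particular $\Phi_\sigma$ is smooth in $\sigma$ as a distribution, and
\begin{equation}\label{e.var}
\p_j\Phi=-G_\ret L_j\Phi,\qquad L_j=\p_jL,\quad\p_j=\p_{\sigma_j}.
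\end{equation}
The next lemma does not use purity, and so applies on $\hat M$ as well. Pseudodifferential operators are always properly supported.

\begin{lemma}\label{l.unif}
Let $B$ be a pseudodifferential operator depending smoothly on $\sigma$, microsupported in a closed conic set disjoint from all $\cN^+_\sigma$. Then $B\Phi_\sigma$ is smooth in $(\sigma,x)$. In particular $\Phi_\sigma$ is a Hadamard field.
\end{lemma}
\begin{proof}
Suppose first that $B$ is also microsupported away from $\cN_\sigma^-$. A microlocal parametrix gives $B=B'L_\sigma+R$, with $R$ a smooth family of smoothing operators. Hence $B\Phi_\sigma=R\Phi_\sigma$ is smooth.

Choose $A$ of order $0$, microlocally equal to $1$ near all $\cN^-_\sigma$ and to $0$ near all $\cN_\sigma^+$, with kernel supported in $|t_0(x)-t_0(x')|\leq1$. By the first case, $L_\sigma A\Phi_\sigma=[L_\sigma,A]\Phi_\sigma$ is smooth in $(\sigma,x)$. At sufficiently early times $A\Phi_\sigma=A\Phi_0$ is smooth. Solving the Cauchy problem, we see that $A\Phi_\sigma$ is smooth in $(\sigma,x)$. For general $B$, write $B=BA+B(1-A)$ and apply the first case to $B(1-A)$.

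Finally, $w_\sigma-\overline w_\sigma$ and $-\i G_\sigma$ are bisolutions which agree at early times, so they are equal.
\end{proof}

Let $D$ be a differential operator with compactly supported coefficients. We claim that
\begin{equation}\label{e.tensor}
\int_M\Phi_{\sigma'}\otimes D\Phi_\sigma\in\fh\otimes\fh,
\end{equation}
with the fiber indices contracted, is well defined and smooth in $(\sigma',\sigma)$. To see this, localize to a small chart and use Plancherel's formula. This gives the integral of a product of two Fourier transforms, taken at $-\zeta$ and at $\zeta$. Both are polynomially bounded, as are their parameter derivatives. By Lemma \ref{l.unif} they all decrease rapidly outside a closed cone $\Gamma$ with $\Gamma\cap-\Gamma=\{0\}$. So the integrand decreases rapidly, which proves the claim.

We will use the symmetric tensors
\[
\xi_j=\int_M\Phi_\sigma\otimes L_j\Phi_\sigma.
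\]
By dominated convergence, \eqref{e.tensor} is the limit of the same expression with mollified fields. Consequently, for $Z\in\fh\otimes\fh$,
\begin{equation}\label{e.pair}
r(x,x')=(Z|\Phi(x)\otimes\Phi(x'))\hbox{ smooth}\ \Longrightarrow\ (Z|\xi_j)=\Tr(L_jr).
\end{equation}

\subsection{Approximate factorization}
We now show that the finite part in \eqref{e.ren} exists and commutes with derivatives in $\sigma$. We use a factorization modulo smoothing operators, which is the second order form of the diagonalization in \cite{GW1,GW2}. Let $\hat\Phi_0$ be a translation invariant Hadamard field on $\hat M$, meaning that $\hat w_0$ is invariant. Define $\hat\Phi_\sigma$ and $\hat w_\sigma$ as on $M$.

\begin{lemma}\label{l.exp}
For $y\neq0$, $\hat w_\sigma(z,z')$ is smooth in $(\sigma,z,z')$ near $z'=T_yz$. If $\delta p$ is a compactly supported variation depending smoothly on $\sigma$, then as $y\to0^\pm$
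\[
\Tr(\delta\hat L\,\hat w_\sigma T_y)=\sum_{k=1}^{n+1}a_k^\pm(\sigma)|y|^{-k}+O(|\log|y||),
\]
with smooth $a_k^\pm$. The expansion is uniform in $\sigma$ and may be differentiated in $\sigma$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Using a common Cauchy temporal function $t$, write $\hat M=\mathbb R\times\hat\Sigma$ with $\hat\Sigma=\Sigma\times S^1$. We trivialize $E$ along $\mathbb R$ and use a product density in this proof. Up to a non-vanishing factor,
\[
\hat L_\sigma=D_t^2+R_1D_t-R_2,\qquad D_t=-\i\p_t,
\]
where $R_j$ is a differential operator of order $j$ on $\hat\Sigma$ with scalar principal symbol. Let $\lambda^+>\lambda^-$ be the characteristic roots, which correspond to $\hat\cN^\pm$.

The equation $b^2+R_1b+[D_t,b]=R_2$ can be solved modulo smoothing operators by a classical pseudodifferential operator $b$ on $\hat\Sigma$, smooth in $(\sigma,t)$, with principal symbol $\lambda^+$. Indeed, each successive error is removed by dividing its symbol by $\lambda^+-\lambda^-$. Since $\hat\Phi_\sigma$ is smooth in $(\sigma,t)$ with values in distributions on $\hat\Sigma$, it follows that
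\[
(D_t+R_1+b)(D_t-b)\hat\Phi_\sigma\quad\hbox{is smooth in all variables.}
\]
The first factor is elliptic on $\hat\cN^+$. Composing $b$ with a pseudodifferential operator on $\hat M$ microsupported near $\hat\cN$ gives a pseudodifferential operator \cite[Thm.~18.1.35]{Ho}. We may therefore use a microlocal parametrix near $\hat\cN^+$, and Lemma \ref{l.unif} elsewhere. This shows that $(D_t-b)\hat\Phi_\sigma$ is smooth in all variables.

\emph{Step 2.} Consider kernels on $\hat\Sigma\times\hat\Sigma$ depending on $(\sigma,t)$. Call one \emph{right-smoothing} if, after localization, each of its $(\sigma,t)$-derivatives has Fourier transform $O(\langle\zeta\rangle^m\langle\zeta'\rangle^{-\infty})$ for some $m$. Write $\equiv$ for equality modulo such kernels.

Let $\Lambda_{jk}=\p_t^j\p_{t'}^k\hat w|_{t'=t}$ for $j,k\in\{0,1\}$. Step 1 gives
\[
\Lambda_{01}\equiv\i\Lambda_{00}b^T,\qquad\Lambda_{11}\equiv\i\Lambda_{10}b^T,
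\]
and we have $\Lambda_{10}=\p_t\Lambda_{00}-\Lambda_{01}$. The relation $\hat w-\overline{\hat w}=-\i\hat G$ says that $\Lambda_{00}$ is real and that $\Lambda_{01}-\overline\Lambda_{01}=\i c$, where $c$ is multiplication by a positive function. Hence
\[
\Lambda_{00}(b+\overline b)^T\equiv c.
\]
The operator $b+\overline b$ is elliptic, with principal symbol $\lambda^+-\lambda^-$. Thus the matrix $\Lambda=(\Lambda_{jk})$ equals $Q+Y$, where $Q_{jk}$ is a classical pseudodifferential operator of order $j+k-1$ and $Y$ is right-smoothing.

Since $\Lambda=\Lambda^*$, we have $Y=Y^*+Q^*-Q$. The localized Fourier transform of the left hand side decreases rapidly for $|\zeta'|\geq|\zeta|/2$. That of the right hand side decreases rapidly for $|\zeta'|\leq|\zeta|/2$. The same holds for all $(\sigma,t)$-derivatives. Hence $Y$ is smooth in all variables.

\emph{Step 3.} The Cauchy data $\Lambda$ are now known to be smooth off the diagonal. The first claim follows by finite propagation speed.

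After an integration by parts, $\Tr(\delta\hat L\,\hat wT_y)$ involves at most one derivative of $\hat w$ in each argument. It is therefore an integral, over a compact set, of kernels of classical pseudodifferential operators of order at most $1$ on $\hat\Sigma$, evaluated at points differing by $T_y$. Since $\dim\hat\Sigma=n$, such a kernel is, near the diagonal, a sum of homogeneous terms of degrees $-n-1,\dots,-1$ and a remainder of at most logarithmic growth. The bounds depend on finitely many symbol seminorms, which gives the uniformity.
\end{proof}

\subsection{The renormalized trace and its curvature}
\begin{proposition}\label{p.ren}
\begin{enumerate}
\item Every Hadamard two-point function $w$ has a lift, and \eqref{e.ren} does not depend on the lift. If $w'$ is another one, then
\[
\Trr(\delta L\,w)-\Trr(\delta L\,w')=\Tr(\delta L(w-w')).
\]
\item $\Trr(\delta L\,w)$ depends only on $p$ and $w$ near the support of $\delta p$, and is natural under isomorphisms.
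\item $\Trr(\delta L\,w)=0$ if $\delta p$ is tangent to an isotopy.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Average a Hadamard two-point function on $\hat M$ over the translations. The result is Hadamard, being given by the translated fields viewed as one field with values in $L^2(S^1;\hat\fh)$. Let $\hat\Phi$ be this field and $\Pi=\int T_y\,dy$. If $\Phi$ is a field for $w$, then $(1-\Pi)\hat\Phi\oplus\Phi$ is a Hadamard field which defines a lift.

If $\hat r$ is a smooth invariant kernel with zero mode $r$, then
\begin{equation}\label{e.zero}
\int_{S^1}\Tr(\delta\hat L\,\hat r\,T_y)\,dy=\Tr(\delta\hat L\,\hat r\,\Pi)=\Tr(\delta L\,r).
\end{equation}
Applying this to a difference of lifts proves the rest of (1). It also shows that \eqref{e.renF} does not depend on $w$.

(2) By linearity in $\delta p$ we may assume that it is supported in a small causally convex open set $O$. A lift of $w$ restricts on $O\times S^1$ to a lift of $w|_{O\times O}$. By (1), the renormalized trace can thus be computed in $O$. Naturality is clear from the definition.

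(3) Here $\delta\hat L=X^T\hat L+\hat LX$, where $X$ is a first order operator with compactly supported coefficients which commutes with $T_y$. For $y\neq0$, the trace vanishes after an integration by parts, since $\hat L\hat w=\hat w\hat L=0$.
\end{proof}

The next proposition is the key step. A lift $\hat w_0$ of $w_0$ gives lifts $\hat w_\sigma$ of $w_\sigma$, since the zero mode of $\hat G_\ret$ is $G_\ret$. By Lemma \ref{l.exp}, the coefficients $\theta_j=\frac12\Trr(L_jw_\sigma)$ of $\theta$ are smooth in $\sigma$. They are real, because $\hat w$ is real at spacelike separation.

\begin{proposition}\label{p.curv}
One has $\p_1\theta_2-\p_2\theta_1=-\Im(\xi_1|\xi_2)$.
\end{proposition}
\begin{proof}
We work on $\hat M$, omit the hats, and fix $y\neq0$. Let $\mu=\frac12(w+\overline w)$ and $t_j=\Tr(L_jwT_y)=\Tr(L_j\mu T_y)$. By \eqref{e.var},
\[
\p_1\mu=-G_\ret L_1\mu-\mu L_1G_\adv.
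\]
Using the joint smoothness in Lemma \ref{l.exp}, we obtain
\begin{equation}\label{e.d1}
\p_1t_2=\Tr((\p_1\p_2L)\mu T_y)-\Tr(L_2G_\ret L_1\mu T_y)-\Tr(L_2\mu L_1G_\adv T_y).
\end{equation}

Let us check that these traces exist separately and are cyclic. Suppose $A$ and $B$ have primed wavefront sets in ${\rm diag}\cup\cC$. Then so has $L_2AL_1B$, by the composition theorem \cite[Thm.~8.2.14]{Ho}. No null geodesic joins $z$ and $T_yz$, so the kernel of $L_2AL_1BT_y$ is smooth near the diagonal. Moreover
\begin{equation}\label{e.cyc}
\Tr(L_2AL_1BT_y)=\Tr(L_1BT_yL_2A).
\end{equation}
Indeed, this holds when $A$ is smooth. Both sides are sequentially continuous in $A$ for H\"ormander's topology associated with ${\rm diag}\cup\cC$, since tensor products, transversal pull-backs and proper push-forwards are continuous \cite{BDH}. Smooth kernels are sequentially dense in that topology, which proves \eqref{e.cyc}.

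In our case $T_y$ commutes with all the factors. We subtract from \eqref{e.d1} the same identity with $1$ and $2$ exchanged, and apply \eqref{e.cyc}. Since $G=\i(w-\overline w)$, this gives
\begin{equation}\label{e.d2}
\begin{aligned}
\p_1t_2-\p_2t_1&=\Tr\big(L_2(\mu L_1G-GL_1\mu)T_y\big)\\
&=\i\Tr\big(L_2(\overline wL_1w-wL_1\overline w)T_y\big).
\end{aligned}
\end{equation}
The operators $\overline wL_1w$ and $wL_1\overline w$ have smooth kernels, because $\cN^+\cap\cN^-=\emptyset$. Thus the right hand side of \eqref{e.d2} is smooth across $y=0$, and the finite part of its integral is the ordinary integral.

By Lemma \ref{l.exp} and \eqref{e.zero} we get, now with operators on $M$,
\[
2(\p_1\theta_2-\p_2\theta_1)=\i\Tr(L_2\overline wL_1w)-\i\Tr(L_2wL_1\overline w).
\]
The kernel of $\overline wL_1w$ is $(\xi_1|\Phi(x)\otimes\Phi(x'))$. By \eqref{e.pair} the first trace equals $(\xi_1|\xi_2)$, and the second is its complex conjugate.
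\end{proof}

\subsection{The scattering operator}
\subsubsection{Bogoliubov transformations}
We recall Shale's theorem \cite{Sh}, see \cite[Chap.~11]{DeGe}. Let $u$ be a bounded invertible real-linear map on $\fh$ preserving $\Im(\cdot|\cdot)$, with linear part $\alpha$ and antilinear part $\beta$. Then $\alpha$ is invertible and $\|\alpha^{-1}\|\leq1$. If $\beta$ is Hilbert-Schmidt, we call $u$ \emph{implementable}. Such maps form a group.

For implementable $u$ there is a unitary $U$, unique up to a phase, with $U^*\phi(h)U=\phi(uh)$. We call $U$ \emph{normalized} if $(\Omega|U\Omega)>0$, and then
\begin{equation}\label{e.shale}
U\Omega=\det(1+\beta^*\beta)^{-\frac14}\exp\big(\tfrac12a^*(\alpha^{-1}\beta)\big)\Omega.
\end{equation}
Here $h_1\otimes h_2$ is identified with the antilinear map $h\mapsto(h|h_2)h_1$, and $a^*(h_1\otimes h_2)=a^*(h_1)a^*(h_2)$. For symmetric tensors one has $(a^*(Z)\Omega|a^*(Z')\Omega)=2(Z|Z')$.

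From now on $\Phi_0$ is pure. Modulo the range of $L_\sigma$, any test section can be moved to early or to late times. So the vectors $\Phi_\sigma f$, with $f$ real and supported at late times, are dense in $\fh$.

\begin{lemma}\label{l.bog}
For $\sigma,\sigma'$ near $\sigma_*$ there is a unique implementable $u(\sigma',\sigma)$ such that $u(\sigma',\sigma)\Phi_\sigma f=\Phi_{\sigma'}f$ for real $f$ supported at late times. Its antilinear part is
\begin{equation}\label{e.beta}
\beta(\sigma',\sigma)=-\i\int_M\Phi_{\sigma'}\otimes(L_{\sigma'}-L_\sigma)\Phi_\sigma.
\end{equation}
As $\sigma'\to\sigma$, $u(\sigma',\sigma)$ and its linear part tend strongly to $1$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of $h\in\fh$ such that $(\Phi_\sigma(\cdot)|h)$ is smooth. It is a complex subspace, and is independent of $\sigma$ because smoothness can be tested at early times. It contains all $\Phi_\sigma f$, so it is dense. With $W=L_{\sigma'}-L_\sigma$, define on $\mathcal D$
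\begin{equation}\label{e.u}
uh=h-2\Phi_{\sigma'}(Wv_h),\qquad v_h=\Im(\Phi_\sigma(\cdot)|h).
\end{equation}
If $h=\Phi_\sigma f$ with $f$ real, then $-2v_h=G_\sigma f$. If $f$ is also supported at late times, then $G_\sigma f=-G_{\adv,\sigma}f$ near $K$. The identity $\Phi_{\sigma'}=\Phi_\sigma-G_{\ret,\sigma}W\Phi_{\sigma'}$ now gives $uh=\Phi_{\sigma'}f$.

Next let $h,h'\in\mathcal D$, $v=v_h$ and $v'=v_{h'}$. We have $\Im(\Phi_{\sigma'}(\cdot)|h)=(1-G_{\ret,\sigma'}W)v$ and $\Im w_{\sigma'}=-\frac12G_{\sigma'}$. With all propagators taken at $\sigma'$, it follows that
\[
\begin{aligned}
\Im(uh|uh')-\Im(h|h')={}&-2\langle Wv,(1-G_\ret W)v'\rangle+2\langle Wv',(1-G_\ret W)v\rangle\\
&-2\langle Wv,GWv'\rangle.
\end{aligned}
\]
This vanishes because $W^T=W$ and $G_\ret^T=G_\adv$. Taking $h'=\i h$ gives
\[
\|\alpha h\|^2=\|h\|^2+\|\beta h\|^2.
\]
From \eqref{e.u}, the antilinear part is \eqref{e.beta}, which is Hilbert-Schmidt by \eqref{e.tensor}. Hence $u$ is bounded, uniformly in $\sigma,\sigma'$. It is bounded below because it preserves $\Im(\cdot|\cdot)$, and it has dense range. So it is invertible. Strong convergence holds on $\mathcal D$ by \eqref{e.u}, and then on $\fh$ by the uniform bound.
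\end{proof}

Composing these maps along a path from $p_0$ gives the \emph{classical scattering map} $s(p)$. It is implementable, and $s(p)\Phi_0f=\Phi_pf$ for real $f$ supported at late times. Property (1) of Thm.~\ref{thm2} says that $S(p)$ implements $s(p)$.

\begin{lemma}\label{l.der}
Near $\sigma_*$ there are strongly continuous implementers $U(\sigma)$ of $s(\sigma)$ such that $\psi=U\Omega$ is $C^1$ and
\begin{equation}\label{e.der}
U^*\p_j\psi=(\psi|\p_j\psi)\Omega-\tfrac\i2a^*(\xi_j)\Omega.
\end{equation}
\end{lemma}
\begin{proof}
Let $U(\sigma',\sigma)$ be the normalized implementer of $u(\sigma',\sigma)$, and $U_*$ any implementer of $s(\sigma_*)$. Set $U(\sigma)=U_*U(\sigma,\sigma_*)$.

By Lemma \ref{l.bog} and the group law, $u(\sigma,\sigma_*)^{\pm1}$ and $\alpha(\sigma,\sigma_*)^{\pm1}$ are strongly continuous. The tensor $\beta(\sigma,\sigma_*)$ is continuous in Hilbert-Schmidt norm. Hence $\psi$ is continuous by \eqref{e.shale}. Since $U\e^{\i\phi(h)}\Omega=\e^{\i\phi(s^{-1}h)}\psi$, the family $U$ is strongly continuous.

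Now fix $\sigma$ and let $\sigma'=\sigma+\eta$. By \eqref{e.beta}, and since $\alpha(\sigma',\sigma)^{-1}\to1$ strongly, we have in Hilbert-Schmidt norm
\[
\alpha(\sigma',\sigma)^{-1}\beta(\sigma',\sigma)=-\i\textstyle\sum_j\eta_j\xi_j+o(|\eta|).
\]
The operators $U(\sigma')$ and $U(\sigma)U(\sigma',\sigma)$ differ by a phase $\e^{\i\gamma}$. So \eqref{e.shale} gives
\[
\psi(\sigma')=\e^{\i\gamma}U(\sigma)\Big(\Omega-\tfrac\i2\textstyle\sum_j\eta_ja^*(\xi_j)\Omega+o(|\eta|)\Big).
\]
The phase is determined by the condition $(U_*\Omega|\psi(\sigma'))>0$. It is therefore differentiable at $\eta=0$, with a derivative continuous in $\sigma$. The lemma follows.
\end{proof}

\subsubsection{Proof of Thm.~\ref{thm2} (1)--(4)}
Let $\psi$ be as in Lemma \ref{l.der}, and write $(\psi|d\psi)=\i\kappa$, with $\kappa$ a continuous real one-form. By \eqref{e.der},
\[
2\Im(\p_1\psi|\p_2\psi)=\Im(\xi_1|\xi_2).
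\]
Stokes' formula holds for the $C^1$ map $\psi$, by mollification. It shows that the integral of $\kappa$ around a small coordinate rectangle equals the integral of $\Im(\xi_1|\xi_2)$ over it. By Prop.~\ref{p.curv}, the integral of $\kappa+\theta$ around the rectangle vanishes. Hence locally $\kappa+\theta=-d\gamma$ for a $C^1$ function $\gamma$.

The family $S=\e^{\i\gamma}U$ satisfies (1) and (2), and any two local solutions differ by a constant phase. Continuing from $S(p_0)=1$ along paths gives a result which depends only on the homotopy class. This proves existence and uniqueness.

Along an isotopy $\Phi_p$ is pulled back, so it does not change at late times. Thus $s(p)$ is constant and $S$ changes only by a phase. This phase is constant by (2) and Prop.~\ref{p.ren} (3). This proves (3).

For (4), note that $K_1$ and $K_2$ are disjoint, so $\p_bL$ does not depend on $a$. A future directed causal curve of $p(0,b)$ starting in $K_1$ is causal for $p(0,0)$ until it first meets $K_2$. By hypothesis it therefore never meets $K_2$. Hence $\Phi_{(a,b)}$ is independent of $a$ near $K_2$, and so is $\hat\Phi_{(a,b)}$ near $K_2\times S^1$. It follows that $\theta(\p_b)$ is independent of $a$.

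By \eqref{e.u}, applied over small steps in $b$, the map $s(a,b)s(a,0)^{-1}$ is also independent of $a$. Consequently
\[
S(a,b)=\e^{\i\gamma(a,b)}S(a,0)S(0,0)^{-1}S(0,b),
\]
with $\gamma(a,0)=0$. Apply this to $\Omega$ and use (2) in the direction $b$. We find
\[
-\theta_{(a,b)}(\p_b)=\p_b\gamma-\theta_{(0,b)}(\p_b),
\]
so $\p_b\gamma=0$ and $\gamma=0$. \qed

\subsection{The Feynman inverse and the determinant}
We say that $v$ satisfies the \emph{Feynman boundary conditions} if, for some $h_\pm\in\fh$,
\begin{equation}\label{e.bc}
v=(\Phi_0(\cdot)|h_+)\hbox{ at late times},\qquad v=(h_-|\Phi_0(\cdot))\hbox{ at early times}.
\end{equation}
For the Minkowski vacuum these are the conditions of \cite{GW2}, up to conjugation. As in \cite{GW2,DS}, uniqueness for this problem comes from the sign of the conserved charge, which enters here through the invertibility of $\alpha$.

\begin{proposition}\label{p.feyn}
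For $p\in\tP$ and each test section $f$, the equation $L_pv=f$ has a unique smooth solution $v=F_pf$ satisfying \eqref{e.bc}. The operator $F_p$ is a symmetric Feynman inverse, and
\begin{equation}\label{e.schw}
d\log(\Omega|S\Omega)=-\tfrac12\Trr(dL\,F_p).
\end{equation}
Along smooth families, $F_p:C_c^\infty\to C^\infty$ is strongly $C^1$, and
\begin{equation}\label{e.res}
F_{p'}-F_p=-F_p(L_{p'}-L_p)F_{p'}=-F_{p'}(L_{p'}-L_p)F_p.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Uniqueness.} If $f=0$, then $v=(h_-|\Phi_p(\cdot))$ everywhere. The condition at late times gives $(h_-|s(p)h)=(h|h_+)$ for all $h\in\fh$. The part linear in $h$ reads $(h_-|\alpha h)=0$. Hence $h_-=0$ and $v=0$.

\emph{Existence.} By \eqref{e.shale}, $c=(\Omega|S\Omega)$ is non-zero. Set
\[
w^\F(x,x')=c^{-1}(S^*\Omega|\phi_p(x)\phi_p(x')\Omega),\qquad F_p=G_\adv+\i w^\F.
\]
The commutation relations give $F_p=G_\ret+\i(w^\F)^T=F_p^T$, and $F_p$ is an inverse of $L_p$. At late times $S\phi_p(x)=\phi_0(x)S$, and at early times $\phi_p(x)=\phi_0(x)$. Using the first formula for $F_p$ at late times and the second at early times, we obtain \eqref{e.bc}.

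The difference $r=w^\F-w_p$ is symmetric. It has the form $(Z|\Phi_p(x)\otimes\Phi_p(x'))$, where $Z$ is the symmetric tensor defined by
\[
(Z|Z')=c^{-1}(S^*\Omega|a^*(Z')\Omega).
\]
On the other hand $w^\F=c^{-1}(\Psi(x)|S\Phi_p(x'))$, where $\Psi=S\phi_pS^*\Omega$ and $\fh$ is viewed as a subspace of Fock space. The field $\Psi$ is the solution of $L_p\Psi=0$ equal to $\Phi_0$ at late times. So Lemma \ref{l.unif} applies to it, with time reversed. Hence $\WF(r)$ lies in $(\cN^-\cup0)\times(\cN^+\cup0)$. By symmetry it also lies in the flipped set, so $r$ is smooth. Thus $F_p$ is a Feynman inverse.

\emph{Proof of \eqref{e.schw}.} Formula \eqref{e.der} holds with $U$ replaced by $S$. Pairing it with $S^*\Omega$ and using \eqref{e.pair} and \eqref{e.renF}, we get
\[
\p_j\log c=-\i\theta_j-\tfrac\i2(Z|\xi_j)=-\tfrac\i2\big(\Trr(L_jw_p)+\Tr(L_jr)\big)=-\tfrac12\Trr(L_jF_p).
\]

\emph{Dependence on $p$.} The conditions \eqref{e.bc} do not depend on $p$, so uniqueness implies \eqref{e.res}. With $A$ as in the proof of Lemma \ref{l.unif}, write
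\[
F_\sigma f=A\big(G_\ret+\i(w^\F)^T\big)f+(1-A)\big(G_\adv+\i w^\F\big)f.
\]
By Lemma \ref{l.unif}, $A\Phi_\sigma$ and $\overline{(1-A)}\Psi_\sigma$ are smooth in $(\sigma,x)$. Also $c$ is continuous and non-zero. Hence $F_\sigma f$ is bounded in $C^\infty$, locally uniformly in $\sigma$. By the Banach-Steinhaus theorem the $F_\sigma$ are locally equicontinuous. Then \eqref{e.res} shows that they are strongly $C^1$, with $dF=-F\,dL\,F$.
\end{proof}

\subsubsection{Proof of Thm.~\ref{thm1} and Thm.~\ref{thm2} (5)}
We first note that pure Hadamard fields exist, by the usual purification. Start from any Hadamard $w$. In the Hilbert space defined by $\frac12(w+\overline w)$, it is represented by $1+b$, where $b=b^*=-\overline b$ and $\|b\|\leq1$. Then $|b|+b$ defines a pure two-point function with the same imaginary part. It is dominated by $w$, so it is Hadamard.

Choose a pure $\Phi_0$. Then $F_0=G_{\adv,0}+\i w_0$, and $r=G_0-F_0$ is a smooth bisolution for $L_0$. By \eqref{e.res}, $1+F_0W_p$ has the inverse $1-F_pW_p$. Writing $W=W_p$ and $\mathcal T=W(1-F_pW)$, we obtain
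\begin{equation}\label{e.fact}
1+G_0W=(1+r\mathcal T)(1+F_0W).
\end{equation}
The kernel of $r\mathcal T$ is smooth, compactly supported in its second variable, and $C^1$ along smooth families. We can therefore use its Fredholm determinant to define
\begin{equation}\label{e.det}
\Det(p)=(\Omega|S(p)\Omega)^{-2}\det(1+r\mathcal T).
\end{equation}
By \eqref{e.fact}, this is non-zero exactly when $1+G_0W$ is invertible.

Let $N$ be the adjugate of $1+r\mathcal T$. It is the continuous extension of $\det(1+r\mathcal T)(1+r\mathcal T)^{-1}$. Since $d\mathcal T=(1-WF_p)\,dL\,(1-F_pW)$, we have
\begin{equation}\label{e.ddet}
d\det(1+r\mathcal T)=\Tr(dL\,r'),\qquad r'=(1-F_pW)Nr(1-WF_p).
\end{equation}
The kernel $r'$ is a smooth bisolution for $L_p$. Indeed, $L_p(1-F_pW)=L_0$, $(1-WF_p)L_p=L_0$, and $L_0Nr=rL_0=0$.

Where $\Det\neq0$, \eqref{e.fact} and the identity $\mathcal TF_0=WF_p$ give
\[
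G_p-F_p=(1-F_pW)(1+r\mathcal T)^{-1}r(1-WF_p)=\frac{r'}{\det(1+r\mathcal T)}.
\]
Thus $G_p$ is a Feynman inverse. By \eqref{e.schw} and \eqref{e.ddet},
\[
d\log\Det=\Trr(dL\,F_p)+\Tr(dL(G_p-F_p))=\Trr(dL\,G_p),
\]
which proves (1). Along an isotopy $dL=X^TL+LX$, so \eqref{e.ddet} vanishes. Together with Thm.~\ref{thm2} (3), this proves (2).

The definition \eqref{e.det} does not depend on $\Phi_0$. To see this, let $F_0'$ and $\Omega',S'$ come from a second pure field. For $G_0=F_0'$, the function \eqref{e.det} has no zeros and has the same logarithmic derivative as $(\Omega'|S'\Omega')^{-2}$, so the two agree. For general $G_0$ the claim follows from \eqref{e.fact} and the multiplicativity of Fredholm determinants.

Finally, if $G_0=F_0$ then $r=0$, and \eqref{e.det} is the formula in Thm.~\ref{thm2} (5). The expression for $|\Det|$ follows from \eqref{e.shale}. \qed

\begin{thebibliography}{GW2}
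\bibitem[BDH]{BDH} C. Brouder, N.V. Dang, F. H\'elein, \emph{Continuity of the fundamental operations on distributions having a specified wave front set}, Studia Math. 232 (2016).
\bibitem[BF]{BF} D. Buchholz, K. Fredenhagen, \emph{Dynamical C*-algebras and kinetic perturbations}, Ann. Henri Poincar\'e 22 (2021).
\bibitem[DW]{DW} N.V. Dang, M. Wrochna, \emph{Complex powers of the wave operator and the spectral action on Lorentzian scattering spaces}, J. Eur. Math. Soc. 27 (2025).
\bibitem[De]{De} J. Derezi\'nski, \emph{Quantum fields with classical perturbations}, J. Math. Phys. 55 (2014).
\bibitem[DG]{DG} J. Derezi\'nski, C. Ga\ss, \emph{Propagators in curved spacetimes from operator theory}, arXiv:2409.03279.
\bibitem[DGe]{DeGe} J. Derezi\'nski, C. G\'erard, \emph{Mathematics of Quantization and Quantum Fields}, Cambridge University Press, 2013.
\bibitem[DS]{DS} J. Derezi\'nski, D. Siemssen, \emph{An evolution equation approach to linear quantum field theory}, arXiv:1912.10692.
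\bibitem[DeW]{DeW} B. DeWitt, \emph{Quantum field theory in curved spacetime}, Phys. Rep. 19 (1975).
\bibitem[Di]{Di} J. Dimock, \emph{Scalar quantum field in an external gravitational field}, J. Math. Phys. 20 (1979).
\bibitem[DH]{DH} J.J. Duistermaat, L. H\"ormander, \emph{Fourier integral operators II}, Acta Math. 128 (1972).
\bibitem[FS]{FS} C.J. Fewster, A. Strohmaier, \emph{On the construction of Hadamard states from Feynman propagators}, arXiv:2510.11492.
\bibitem[Fu]{Fu} S.A. Fulling, \emph{Systematics of the relationship between vacuum energy calculations and heat-kernel coefficients}, J. Phys. A 36 (2003).
\bibitem[GW1]{GW1} C. G\'erard, M. Wrochna, \emph{The massive Feynman propagator on asymptotically Minkowski spacetimes}, Amer. J. Math. 141 (2019).
\bibitem[GW2]{GW2} C. G\'erard, M. Wrochna, \emph{The massive Feynman propagator on asymptotically Minkowski spacetimes II}, Int. Math. Res. Not. (2020).
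\bibitem[HW]{HW} S. Hollands, R.M. Wald, \emph{Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes}, Rev. Math. Phys. 17 (2005).
\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, vols.~I and III, Springer.
\bibitem[IS]{IS} O. Islam, A. Strohmaier, \emph{On microlocalisation and the construction of Feynman propagators for normally hyperbolic operators}, Comm. Anal. Geom. 32 (2024).
\bibitem[Mi]{Mi} J. Mickelsson, \emph{Vacuum polarization and the geometric phase: gauge invariance}, J. Math. Phys. 39 (1998).
\bibitem[MV]{MV} M. Molodyk, A. Vasy, \emph{The Feynman propagator for massive Klein-Gordon fields on radiative asymptotically flat spacetimes}, arXiv:2510.04308.
\bibitem[SW]{SW} G. Scharf, W.F. Wreszinski, \emph{The causal phase in quantum electrodynamics}, Nuovo Cimento A 93 (1986).
\bibitem[SZ]{SZ} A. Schenkel, J. Zahn, \emph{Global anomalies on Lorentzian space-times}, Ann. Henri Poincar\'e 18 (2017).
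\bibitem[Sch]{Sch} J. Schwinger, \emph{On gauge invariance and vacuum polarization}, Phys. Rev. 82 (1951).
\bibitem[Sh]{Sh} D. Shale, \emph{Linear symmetries of free boson fields}, Trans. Amer. Math. Soc. 103 (1962).
\bibitem[SVW]{SVW} A. Strohmaier, R. Verch, M. Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems}, J. Math. Phys. 43 (2002).
\bibitem[Ta]{Ta} K. Taira, \emph{Limiting absorption principle and equivalence of Feynman propagators on asymptotically Minkowski spacetimes}, arXiv:2012.07946.
\bibitem[Va]{Va} A. Vasy, \emph{Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces}, J. Spectr. Theory 10 (2020).
\bibitem[Wa]{Wa} R.M. Wald, \emph{Existence of the S-matrix in quantum field theory in curved space-time}, Ann. Physics 118 (1979).
\bibitem[Za]{Za} J. Zahn, \emph{Locally covariant charged fields and background independence}, Rev. Math. Phys. 27 (2015).
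\end{thebibliography}
\end{document}
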